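\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tm}{\tilde{\mu}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{A short proof of the historical law of large numbers\\ for the Marcus-Lushnikov process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{footnotesize}
\noindent{\bf Abstract}\\

In the Marcus-Lushnikov process, particles merge in pairs at a rate that depends on their masses. The past of each particle is a binary tree, marked with initial masses and coagulation times. Starting from Norris's law of large numbers for the masses, Jacquot proved that the empirical measure of these trees converges to a measure defined by an explicit recursion. We give a short proof of her theorem from the same starting point. One martingale shows that the empirical measure satisfies the same recursion, up to a vanishing error. The result follows by induction on an additive weight, and the conservation of this weight gives tightness.

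\end{footnotesize}

\section{Presentation of the problem}

\subsection{Introduction}

Write $E=(0,\infty)$ for the set of masses, and fix a continuous symmetric kernel $K:E\times E\to(0,\infty)$. For each $N$, take a deterministic collection of at most $N$ particles with masses in $E$, and let any two particles, of masses $x$ and $y$, merge at rate $K(x,y)/N$ into one of mass $x+y$. This is the Marcus-Lushnikov process. We denote by $\mu_t^N$ the measure on $E$ that has an atom of size $1/N$ at the mass of each particle present at time $t$.

As $N\to\infty$, the measure $\mu_t^N$ approaches a solution of Smoluchowski's equation. Jacquot \cite{J} proved a finer limit theorem, in which each particle carries the record of all the mergers that produced it. The purpose of this paper is to give a simpler proof of that theorem, which is stated in Subsection 1.3.

We write $\la g,\alpha\ra=\int g\,d\alpha$. Random finite measures $\alpha^N$ converge to $\alpha$ \emph{weakly in probability} if $\la g,\alpha^N\ra\to\la g,\alpha\ra$ in probability for every bounded continuous $g$.

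\subsection{Related work}

Let $\varphi:E\to[1,\infty)$ be continuous and sublinear, that is, $\varphi(\lambda x)\le\lambda\varphi(x)$ for $\lambda\ge1$. Such a function is subadditive. Let $\mu_0$ be a measure on $E$, and suppose that
\begin{equation}\label{hyp}
\sup_{x,y\in E}\frac{K(x,y)}{\varphi(x)\varphi(y)}<\infty,\qquad
\la\varphi^2,\mu_0\ra<\infty,\qquad
\varphi\mu_0^N\to\varphi\mu_0\ \text{ weakly}.
\end{equation}
A measurable family of measures $(\mu_t)_{t<T}$ is a \emph{strong solution} of Smoluchowski's equation if, for all $t<T$, we have $\int_0^t\la\varphi^2,\mu_s\ra\,ds<\infty$ and
\[
\la g,\mu_t\ra=\la g,\mu_0\ra+\frac12\int_0^t\!\int_{E\times E}\big(g(x+y)-g(x)-g(y)\big)K(x,y)\,\mu_s(dx)\mu_s(dy)\,ds
\]
for every bounded measurable $g$.

\begin{theorem}[Norris {\cite[Theorem 2.1 and Section 4]{N1}}]\label{norris}
Under \eqref{hyp}, there is a unique maximal strong solution $(\mu_t)_{t<T}$, with $T\in(0,\infty]$. For each $t<T$, $\varphi\mu_t^N\to\varphi\mu_t$ weakly on $E$ in probability.
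\end{theorem}

This theorem concerns masses alone. It is also the starting point of Jacquot's proof \cite[Subsection 1.2]{J}, and it is the only result on coagulation that we use. We need neither uniformity in $t$ nor a rate of convergence.

To pass from masses to histories, Jacquot couples Marcus-Lushnikov processes indexed by all subsets of the initial particles. She computes the conditional law of one labelled tree, and then of two, given the process on the remaining particles. Summing over labels yields first and second moments, and tightness is taken from the theory of cluster coagulation \cite{N2}.

Later work has treated more general models. Andreis, Iyer and Magnanini \cite{AIM} identify subsequential limits of cluster coagulation processes by martingales and compactness in path space. They obtain a law of large numbers when the limit equation has a unique solution, which they prove for eventually conservative kernels. Shi and Sun \cite{SS} identify subsequential limits for time-dependent kernels. Andreis, K\"onig, Langhammer and Patterson \cite{AKLP} derive a law of large numbers for histories in a spatial model from a large deviation principle, for Poisson initial data and small times.

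\subsection{The main result}

\paragraph{Assumptions}
We assume \eqref{hyp} throughout, and $(\mu_t)_{t<T}$ is the solution given by Theorem \ref{norris}. Since $1/\varphi$ is bounded and continuous, $\mu_0^N\to\mu_0$ weakly. Jacquot also assumes that $K$ is bounded on each set $(0,M]^2$. We do not need this.

\paragraph{Notation for trees}
The set $A(0,t)$ of \emph{historical trees} at time $t\ge0$ is defined recursively. Its elements are the points $x\in E$, regarded as trees with one leaf, and the trees
\[
\xi*_s\eta=(s,\{\xi,\eta\}),\qquad 0<s<t,\quad \xi,\eta\in A(0,s).
\]
The pair $\{\xi,\eta\}$ is unordered, and $\xi=\eta$ is allowed. Note that $A(0,s)\subseteq A(0,t)$ for $s\le t$. The topology of $A(0,t)$ is recalled in Appendix 5.1. The \emph{type} of a tree is the rooted binary tree left when its masses and times are erased. Its \emph{mass} is given by $m(x)=x$ and $m(\xi*_s\eta)=m(\xi)+m(\eta)$. We abbreviate $K(m(\xi),m(\eta))$ to $K(\xi,\eta)$.

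\paragraph{The historical measures}
An initial particle of mass $x$ carries the tree $x$. When particles carrying $\xi$ and $\eta$ merge at time $s$, the new particle carries $\xi*_s\eta$. If $\xi_1,\xi_2,\ldots$ are the trees of the particles present at time $t$, we set
\[
\tm_t^N=\frac1N\sum_i\delta_{\xi_i},\qquad\text{so that}\qquad \mu_t^N=\tm_t^N\circ m^{-1}.
\]
For fixed $t$ there is almost surely no merger at time $t$, so $\tm_t^N$ is a measure on $A(0,t)$.

To define the limit, put
\[
a_r(x)=\int_EK(x,y)\,\mu_r(dy),\qquad
p_{s,t}(\xi)=\exp\Big(-\int_s^ta_r(m(\xi))\,dr\Big).
\]
The measures $\tm_t$, $t<T$, are defined by recursion on the type. On trees with one leaf,
\begin{equation}\label{leaf}
\tm_t(dx)=p_{0,t}(x)\,\mu_0(dx).
\end{equation}
On trees $\zeta=\xi*_s\eta$, with $\xi$ of type $\tau_1$ and $\eta$ of type $\tau_2$,
\begin{equation}\label{node}
\tm_t(d\zeta)=\epsilon\,K(\xi,\eta)\,p_{s,t}(\zeta)\,\tm_s(d\xi)\,\tm_s(d\eta)\,ds,
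\end{equation}
where $\epsilon=\frac12$ if $\tau_1=\tau_2$ and $\epsilon=1$ otherwise.

\begin{theorem}[Jacquot {\cite[Theorem 1.1]{J}}]\label{main}
For every $t<T$, the measures $\tm_t^N$ converge to $\tm_t$ weakly on $A(0,t)$ in probability.
\end{theorem}

\subsection{Outline of the proof}

In Section 2 we give each tree an additive weight $w$, and we write \eqref{leaf} and \eqref{node} as a single formula. In Section 3 we show that $\tm_t^N$ satisfies this formula up to a vanishing error. The formula expresses the measure of trees of a given weight through that of lighter trees, so convergence on trees of bounded weight follows by induction. In Section 4, Markov's inequality removes the bound on the weight. No coupling, enumeration of labelled trees, compactness in path space or uniqueness theorem on trees is involved.

The tools are classical. Martingale estimates for coagulation are standard \cite{N1,AIM}. The exponential integrating factor appears in \cite[Section 2]{N1}, and recursive expansions of this kind go back to Wild \cite{W}. Conserved quantities of cluster processes are used systematically in \cite{AIM}. What we add is the direct comparison with Jacquot's recursion, and the choice of one weight that bounds the kernel, orders the induction and gives tightness.

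\section{Intermediate computations}

\subsection{An additive weight}

Multiplying $\varphi$ by a large constant affects neither \eqref{hyp} nor the solution $(\mu_t)_{t<T}$. We may therefore assume that $\varphi\ge2$ and $K(x,y)\le\varphi(x)\varphi(y)$. Define the \emph{weight} of a tree to be the sum of $\varphi$ over its leaves:
\[
w(x)=\varphi(x),\qquad w(\xi*_s\eta)=w(\xi)+w(\eta).
\]
By subadditivity of $\varphi$,
\begin{equation}\label{w}
w(\xi)\ge\varphi(m(\xi))\ge2,\qquad K(\xi,\eta)\le w(\xi)w(\eta).
\end{equation}
Let $C=\sup_N\la\varphi,\mu_0^N\ra$, which is finite by \eqref{hyp}. A merger reduces the number of particles and preserves their total weight. Hence
\begin{equation}\label{C}
\la1,\tm_s^N\ra\le1,\qquad
\la\varphi,\mu_s^N\ra\le\la w,\tm_s^N\ra=\la\varphi,\mu_0^N\ra\le C.
\end{equation}
By Theorem \ref{norris}, we also have $\la\varphi,\mu_s\ra\le C$, and so $a_s\le C\varphi$, for $s<T$.

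For $n\ge1$, let $\mathcal C_n(t)$ be the set of continuous functions $f:A(0,t)\to[0,1]$ that vanish on $\{w>n\}$. It contains the cutoff
\[
\chi_n=\min\{1,(n-w)^+\},
\]
which equals $1$ on $\{w\le n-1\}$ and satisfies $1-\chi_n\le w/n$.

\subsection{A formula for the limit measure}

Given $t<T$ and a continuous $f:A(0,t)\to[0,1]$, put $f_s=p_{s,t}f$ for $0\le s\le t$, and
\[
F_s(\xi,\eta)=\tfrac12K(\xi,\eta)\,f_s(\xi*_s\eta),\qquad 0<s<t,\quad\xi,\eta\in A(0,s).
\]
Then $0\le f_s\le f_t=f$. The functions $f_s$ and $F_s$ are continuous, because $x\mapsto\int_s^ta_r(x)\,dr$ is continuous by dominated convergence. Integrating $f$ against \eqref{leaf} and \eqref{node}, and summing over types, we get
\begin{equation}\label{limit}
\la f,\tm_t\ra=\la f_0,\mu_0\ra+\int_0^t\la F_s,\tm_s\otimes\tm_s\ra\,ds.
\end{equation}
Indeed, a pair of distinct types occurs in both orders in $\tm_s\otimes\tm_s$, and a pair of equal types occurs once, so the factor $\frac12$ in $F_s$ reproduces $\epsilon$. All terms are non-negative, so no integrability is needed here.

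\section{Convergence results}

We use the standard fact that products preserve weak convergence in probability (see Appendix 5.2).

\subsection{Convergence of the coagulation rates}

Let $a_s^N(x)=\int_EK(x,y)\,\mu_s^N(dy)$ be the empirical counterpart of $a_s(x)$.

\begin{lemma}\label{rates}
For all $t<T$, as $N\to\infty$,
\[
\delta_N(t):=\EE\int_0^t\la|a_s^N-a_s|,\mu_s^N\ra\,ds\to0.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{rates}]
Fix $s\le t$. Put $\rho^N=\varphi\mu_s^N$, $\rho=\varphi\mu_s$ and $k(x,y)=K(x,y)/(\varphi(x)\varphi(y))$. By the Cauchy-Schwarz inequality and \eqref{C},
\begin{align*}
\la|a_s^N-a_s|,\mu_s^N\ra^2
&=\bigg(\int_E\Big|\int_Ek(x,y)\,(\rho^N-\rho)(dy)\Big|\,\rho^N(dx)\bigg)^2\\
&\le C\int_{E^3}k(x,y)k(x,z)\,\rho^N(dx)\,(\rho^N-\rho)(dy)\,(\rho^N-\rho)(dz).
\end{align*}
The last integral expands into four terms, with signs $+,-,-,+$. The integrand is bounded and continuous, and by Theorem \ref{norris} each of the four product measures converges to $\rho^{\otimes3}$ weakly in probability. Thus $\la|a_s^N-a_s|,\mu_s^N\ra\to0$ in probability. This quantity is at most $C^2$, so bounded convergence completes the proof.
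\end{proof}

\subsection{A formula for the empirical measure}

\begin{lemma}\label{mart}
For $t<T$ and $f\in\mathcal C_n(t)$,
\begin{equation}\label{empirical}
\la f,\tm_t^N\ra=\la f_0,\mu_0^N\ra+\int_0^t\la F_s,\tm_s^N\otimes\tm_s^N\ra\,ds+R_N,
\end{equation}
where $\EE|R_N|\le 2N^{-1/2}+n^2t/N+\delta_N(t)$. In particular, $\EE|R_N|\to0$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{mart}]
Consider the process $\la f_s,\tm_s^N\ra$, $0\le s\le t$. Between mergers it is absolutely continuous, with derivative $\la(a_s\circ m)f_s,\tm_s^N\ra$. When $\xi$ and $\eta$ merge at time $s$, it jumps by $D_s(\xi,\eta)/N$, where
\[
D_s(\xi,\eta)=f_s(\xi*_s\eta)-f_s(\xi)-f_s(\eta),\qquad |D_s|\le2.
\]
Let $\xi_1,\xi_2,\ldots$ be the trees present at time $s$. For fixed $N$ the total jump rate is bounded, by \eqref{w} and \eqref{C}. Compensating the jumps therefore gives
\begin{equation}\label{dynkin}
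\la f,\tm_t^N\ra=\la f_0,\mu_0^N\ra+M_t
+\int_0^t\Big(\la(a_s\circ m)f_s,\tm_s^N\ra+\frac1{2N^2}\sum_{i\ne j}K(\xi_i,\xi_j)D_s(\xi_i,\xi_j)\Big)ds,
\end{equation}
where $M$ is a square-integrable martingale of finite variation with $M_0=0$. It has at most $N$ jumps, each of size at most $2/N$. Hence
\[
\EE M_t^2=\EE\sum_{s\le t}(\Delta M_s)^2\le4/N.
\]

Now add the terms $i=j$ to the sum in \eqref{dynkin}. There are at most $N$ of them. Each vanishes unless $w(\xi_i)\le n$, in which case $K(\xi_i,\xi_i)\le n^2$. So the integrand changes by at most $n^2/N$, and by symmetry of $K$ it becomes
\[
\la F_s,\tm_s^N\otimes\tm_s^N\ra+\big\la\big((a_s-a_s^N)\circ m\big)f_s,\tm_s^N\big\ra.
\]
The second term is at most $\la|a_s^N-a_s|,\mu_s^N\ra$ in absolute value. These three estimates give the bound on $\EE|R_N|$, which tends to zero by Lemma \ref{rates}.
\end{proof}

\subsection{Convergence on trees of bounded weight}

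\begin{proposition}\label{induction}
For all $n\ge1$, $t<T$ and $f\in\mathcal C_n(t)$, the integral $\la f,\tm_t\ra$ is finite and $\la f,\tm_t^N\ra\to\la f,\tm_t\ra$ in $L^1$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{induction}]
We argue by induction on $n$, for all $t$ at once. If $n=1$ then $f=0$, because $w\ge2$. Assume the statement for $n$. Applying it to $g\chi_n$, for continuous $g$ with values in $[0,1]$, we see that $\chi_n\tm_s$ is finite and
\begin{equation}\label{IH}
\chi_n\tm_s^N\to\chi_n\tm_s\quad\text{weakly on $A(0,s)$ in probability, for every } s<T.
\end{equation}

Let $f\in\mathcal C_{n+1}(t)$ and $0<s<t$. If $F_s(\xi,\eta)\ne0$, then $w(\xi)+w(\eta)\le n+1$, so both weights are at most $n-1$. It follows that $F_s=(\chi_n\otimes\chi_n)F_s$ and, by \eqref{w}, that $0\le F_s\le n^2$. Taking products in \eqref{IH} gives
\[
\la F_s,\tm_s^N\otimes\tm_s^N\ra\to\la F_s,\tm_s\otimes\tm_s\ra\quad\text{in probability}.
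\]
The left side, and hence its limit, lies in $[0,n^2]$. By bounded convergence, the integral in \eqref{empirical} converges in $L^1$ to the integral in \eqref{limit}, which is finite. Also $\la f_0,\mu_0^N\ra\to\la f_0,\mu_0\ra$ and $\EE|R_N|\to0$. This proves the statement for $n+1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $t<T$. Proposition \ref{induction}, applied to $w\chi_n/n\in\mathcal C_n(t)$, and \eqref{C} give $\la w\chi_n,\tm_t\ra\le C$. By monotone convergence, $\la w,\tm_t\ra\le C$. In particular, $\tm_t$ is finite.

Let $f:A(0,t)\to[0,1]$ be continuous. Then $f\chi_n\in\mathcal C_n(t)$ and $0\le f-f\chi_n\le w/n$, so
\[
\EE\big|\la f,\tm_t^N\ra-\la f,\tm_t\ra\big|
\le\EE\big|\la f\chi_n,\tm_t^N\ra-\la f\chi_n,\tm_t\ra\big|+\frac{2C}{n}.
\]
Let $N\to\infty$, using Proposition \ref{induction}, and then let $n\to\infty$. We obtain $\la f,\tm_t^N\ra\to\la f,\tm_t\ra$ in $L^1$, and so in probability. By linearity, the same holds for every bounded continuous $f$. \hfill$\square$

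\section{Appendix}

\subsection{The topology on $A(0,t)$}

A tree of a given type with $\ell$ leaves is described by its leaf masses and its coagulation times. These range over the open subset of $E^\ell\times(0,t)^{\ell-1}$ on which the times increase towards the root. Two points describe the same tree exactly when an automorphism of the type permutes the coordinates of one into those of the other. We use the quotient topology, which is metrised by the least Euclidean distance between representatives. The space $A(0,t)$ is the disjoint union of these spaces over the countably many types. In \cite{J}, each time is divided by that of the parent vertex, or by $t$ at the root. This change of coordinates is a homeomorphism.

Thus $A(0,t)$ is separable and metrisable, $A(0,s)$ is an open subspace for $s\le t$, and the maps $m$, $w$ and $(s,\xi,\eta)\mapsto\xi*_s\eta$ are continuous where they are defined.

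\subsection{Products of random measures}

Let $\alpha^N$ and $\beta^N$ be random finite measures on separable metric spaces, converging weakly in probability to deterministic finite measures $\alpha$ and $\beta$. Then $\alpha^N\otimes\beta^N\to\alpha\otimes\beta$ weakly in probability. No independence is required.

For deterministic sequences this is \cite[Theorem 2.8]{B}, after normalisation; if one limit is zero, the total mass of the product tends to zero. For random sequences, recall that weak convergence on a separable metric space can be tested on countably many bounded continuous functions. By the portmanteau theorem, one may take the constant $1$ and the functions $\min\{1,j\,d(\cdot,U^c)\}$, where $j\in\mathbb N$ and $U$ is a finite union of sets from a countable base. Every subsequence therefore has a further subsequence along which $\alpha^N\to\alpha$ and $\beta^N\to\beta$ weakly almost surely. The deterministic statement applies along it, which proves the claim.

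\end{document}
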